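\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\pa{\partial}
\def\Ac{\mathcal A}
\def\Dc{\mathcal D}
\def\Gc{\mathcal G}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vdiv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\title[A quadratic model of turbulent cascades]{A quadratic stochastic model of turbulent cascades and multifractal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear transport in wavenumber space can turn a smooth random force into a fractional Gaussian field. Such a field has a single H\"older exponent, and Apolin\'ario, Beck, Chevillard, Gallagher and Grande asked for a nonlinear equation that provably generates an intermittent and multifractal field instead. We give such an equation in every dimension. It is closed, autonomous and quadratic, and it is driven by the same additive force as theirs. Its solution is smooth at finite times and converges in law to a homogeneous and isotropic field. We prove that the structure functions of this field are asymptotic to power-laws with log-normal exponents, and that its singularity spectrum is the parabola predicted by the multifractal formalism. The Gaussian field of the linear theory is recovered at zero coupling. In dimension one, a variant of the equation also satisfies the analogue of the four-fifths law.
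\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A fluid that is stirred at large scales develops, at high Reynolds number, a velocity field that is rough at small scales. This roughness is measured by the structure functions, which are observed to follow power-laws:
\begin{equation}\label{eq:SF}
\lim_{\nu\to0}\lim_{t\to\infty}\E|u(t,x+\ell)-u(t,x)|^q\underset{|\ell|\to0}{\propto}|\ell|^{\zeta(q)} .
\end{equation}
The function $\zeta$ is strictly concave, a property known as intermittency. Kolmogorov \cite{K62} and Obukhov proposed to model it by a parabola. Parisi and Frisch explained the concavity by the coexistence of many local H\"older exponents: the points of exponent $h$ should form a set whose dimension is a Legendre transform of $\zeta$, see \cite{Frisch}.

The roughness alone can be produced by a linear equation \cite{MSV,CSR,ACM}. Our starting point is the result of Apolin\'ario, Beck, Chevillard, Gallagher and Grande \cite{ABCGG}. They consider the force
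\begin{equation}\label{eq:force}
f(t,x)=\int_{\R^d}\varphi(x-y)\,dW(t,y),
\end{equation}
where $dW$ is a real space-time white noise and $\varphi\neq0$ is a real radial Schwartz function with $\widehat\varphi(k)=0$ for $|k|<\kappa$, for some $\kappa>0$. Their equation is
\begin{equation}\label{eq:source}
\pa_tu+\Ac u=f,\qquad \widehat{\Ac u}=c\vdiv_k\Big(\frac{k}{|k|}\widehat u\Big)+c\,\frac{H+\frac12}{|k|}\,\widehat u ,
\end{equation}
where $\Ac$ is an operator of degree $0$. For $H\in(0,1)$, Theorem 1.1 of \cite{ABCGG} states that the solution is smooth at finite times and converges in law to a Gaussian field. This field is $\alpha$-H\"older for $\alpha<H$, and its spectral density is
\begin{equation}\label{eq:sourcespec}
\frac1c\,|k|^{-2H-d}\int_0^{|k|}s^{2H+d}|\widehat\varphi(s)|^2\,ds .
\end{equation}
In particular $\zeta(q)=qH$; numerical simulations can be found in \cite{BBCGR}. The problem left open in \cite[Section 1.2]{ABCGG} is to reach a multifractal and intermittent field through a nonlinear equation, forced by a white noise in time, that can be treated rigorously.

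The closest attempt is due to Apolin\'ario, Chevillard and Mourrat \cite{ACM}. Starting from an ansatz based on Gaussian multiplicative chaos \cite{Kahane}, they obtained by a closure argument a quadratic equation in dimension one, which they studied numerically. Homogeneous multifractal fields can also be written down directly, without an equation driven by a smooth force \cite{RV,CGRV,Muzy,RC}. Anomalous exponents have been derived rigorously for some shell and tree models \cite{BM,Mai}, and perturbatively for others \cite{MT}, but these models do not describe a homogeneous field in space. The forced Burgers equation is intermittent, but its exponents $\min(q,1)$ are those of shocks separated by smooth regions \cite{BK}. To our knowledge, the problem raised in \cite{ABCGG} has remained open.

The purpose of this article is to solve it. The mechanism we use is the amplification of small scales by large scales, which was put forward as a cause of intermittency by Laval, Dubrulle and Nazarenko \cite{LDN}.

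\subsection{Main results}

Let $H\in(0,1)$ and let $f$ be as in \eqref{eq:force}. We choose the unit of length so that $\widehat\varphi$ vanishes identically neither on $\{|k|<1\}$ nor on $\{|k|>1\}$. We fix two radial functions $p,\theta\in C_c^\infty(\R^d)$. The first is non-negative, is supported in $\{|k|\le1\}$, and is normalized so that the function $\chi$ defined by
\begin{equation}\label{eq:chi}
\widehat\chi(k):=\widehat\varphi(k)\int_0^\infty e^{-Hs}p(e^sk)\,ds
\end{equation}
has $L^2$ norm $1$. The second takes values in $[0,1]$, equals $1$ on $\{|k|\le1\}$ and is supported in $\{|k|\le2\}$. Given $\Lambda>2$, the operators
\[
P:=p(D),\qquad Q:=1-\theta(D/\Lambda)
\]
select the large scales and the small scales. The equation we study is
\begin{equation}\label{eq:main}
\begin{cases}
\pa_tu-x\cdot\nabla u+Hu=\gamma\,(Pu)(Qu)+f, & t>0,\ x\in\R^d,\\
u|_{t=0}=0 .
\end{cases}
\end{equation}
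In Fourier variables its linear part is $\pa_t\widehat u+\vdiv_k(k\,\widehat u)+H\widehat u$. This is a radial transport as in \eqref{eq:source}, with speed $|k|$ instead of $c$. Set
\[
\zeta(q):=Hq-\frac{\gamma^2q^2}{2},\qquad \Dc(h):=d-\frac{(h-H)^2}{2\gamma^2}=\inf_{q\in\R}\big(d+qh-\zeta(q)\big).
\]

\begin{thm}\label{thm:main}
Let $d\ge1$, $H\in(0,1)$ and $\gamma>0$. There exists $\Lambda_0$ such that the following holds for every $\Lambda\ge\Lambda_0$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:main} a.s.\ has a unique global solution. For each $t$, the field $u(t)$ is smooth, statistically homogeneous and isotropic, and has finite moments of all orders.
\item As $t\to\infty$, the finite-dimensional distributions of $u(t)$ converge to those of a homogeneous and isotropic field $u_\infty$. If $\gamma\sqrt{2d}<H$ and $0<\alpha<H-\gamma\sqrt{2d}$, then $u(t)$ and $u_\infty$ can be coupled so that, for every ball $U$,
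\[
\E\|u(t)-u_\infty\|_{C^{0,\alpha}(U)}\le C e^{-t(H-\gamma\sqrt{2d}-\alpha)} .
\]
\item For every $0<q<2H/\gamma^2$ there exists $C_q\in(0,\infty)$ such that
\begin{equation}\label{eq:powerlaw}
\E|u_\infty(x+\ell)-u_\infty(x)|^q\underset{|\ell|\to0}{\sim}C_q\,|\ell|^{\zeta(q)} .
\end{equation}
For $q>2H/\gamma^2$ one has $\E|u_\infty(x)|^q=\infty$.
\item Assume that $\gamma\sqrt{2d}<H$, and let $h(x)$ be the H\"older exponent of $u_\infty$ at $x$. Almost surely, $|h(x)-H|\le\gamma\sqrt{2d}$ for all $x$. For every $h<1$ with $|h-H|<\gamma\sqrt{2d}$, almost surely
\[
\dim\{x\in\R^d\,:\,h(x)=h\}=\Dc(h).
\]
\end{enumerate}
\end{thm}

\begin{rk}
For $\gamma=0$ the solution of \eqref{eq:main} is Gaussian, and its limit has the spectral density
\begin{equation}\label{eq:S}
S(k)=\int_0^\infty e^{-(2H+d)\sigma}|\widehat\varphi(e^{-\sigma}k)|^2d\sigma=|k|^{-2H-d}\int_0^{|k|}s^{2H+d-1}|\widehat\varphi(s)|^2ds .
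\end{equation}
Replacing $\widehat\varphi$ by $(|k|/c)^{1/2}\widehat\varphi$ gives \eqref{eq:sourcespec}. Every limiting field of \cite[Theorem 1.1]{ABCGG} is therefore the member $\gamma=0$ of our family.
\end{rk}

\begin{rk}\label{rk:sharp}
By (iv), the H\"older threshold in (ii) cannot be raised. The threshold on $\gamma$ is sharp too: if $\gamma\sqrt{2d}>H$, then $u_\infty$ has no locally bounded version (see the end of Section \ref{sec:spectrum}).
\end{rk}

The double limit in \eqref{eq:SF} can be taken as well.

\begin{prop}\label{prop:visc}
In the setting of Theorem \ref{thm:main}, let $u^\nu$ solve \eqref{eq:main} with $\nu\Delta u$ added to the right-hand side. For $1\le q<2H/\gamma^2$,
\[
\lim_{\nu\to0}\lim_{t\to\infty}\E|u^\nu(t,x+\ell)-u^\nu(t,x)|^q=\E|u_\infty(x+\ell)-u_\infty(x)|^q ,
\]
and the same holds for $\E|u^\nu(t,x)|^q$.
\end{prop}

The increments of an isotropic scalar field are symmetric. In dimension one, a velocity should instead be invariant under $u(x)\mapsto-u(-x)$. This symmetry is obtained by taking for $Pu$ the large-scale compression rate.

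\begin{thm}\label{thm:skew}
Let $d=1$ and $q_0\ge3$. Take $p(k)=-ikp_1(k)$, where $p_1\ge0$ is smooth, even, supported in $[-1,1]$ and normalized so that $\|\chi\|_{L^2}=1$. For every large enough $\Lambda$ there exists $\gamma_0>0$ with the following property. If $0<\gamma<\gamma_0$ and $H=\frac13+\frac32\gamma^2$, then the finite-dimensional distributions of the solution of \eqref{eq:main} converge to those of a homogeneous field $u_\infty$, which satisfies \eqref{eq:powerlaw} for $0<q\le q_0$ and
\[
\E\big[(u_\infty(x+\ell)-u_\infty(x))^3\big]\underset{\ell\to0^+}{\sim}-C\ell,\qquad C>0 .
\]
\end{thm}

A static field that is both skewed and intermittent was constructed in \cite{CGRV}. There, the non-vanishing of the third moment relies on a sign condition that was checked numerically.

Section \ref{sec-heuristic} explains why a quadratic term leads us to change the transport speed. If a non-polynomial term is allowed, the operator of \cite{ABCGG} can be kept as it is.

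\begin{thm}\label{thm:deg0}
Let $d\ge1$, $H\in(0,1)$, $\gamma>0$, and assume that $\widehat\varphi$ has compact support. Let $N_\gamma$ be the explicit nonlinearity \eqref{eq:N}, which vanishes for $\gamma=0$. Then the problem
\[
\pa_tu+\Ac u=N_\gamma(u)+f,\qquad u|_{t=0}=0,
\]
a.s.\ has a unique solution in the class described in Section \ref{sec:deg0}. It is smooth in $x$, and its finite-dimensional distributions converge to those of a homogeneous and isotropic field $u_\infty$. For $0<q<2H/\gamma^2$ and $|\ell|\le1$, one has $\E|u_\infty(x+\ell)-u_\infty(x)|^q\asymp|\ell|^{\zeta(q)}$.
\end{thm}

The equation of Theorem \ref{thm:deg0} is designed to be linearized by a change of unknown, and we regard \eqref{eq:main} as the more natural model. It has its own limitations. The quadratic term does not conserve energy, and the small scales do not act back on the large ones. We need $\Lambda$ to be large. The null set in the last statement of (iv) may depend on $h$. Finally, we prove skewness only in dimension one and for small $\gamma$.

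\subsection{Outline}

Section \ref{sec-heuristic} gives an informal derivation of the exponents. In Section \ref{sec-construction} we solve \eqref{eq:main} and prove points (i) and (ii) of Theorem \ref{thm:main}. Points (iii) and (iv) are proved in Section \ref{sec-statistics}. Section \ref{sec-variants} contains the proofs of Proposition \ref{prop:visc} and of Theorems \ref{thm:skew} and \ref{thm:deg0}.

\subsection{Notation}

The {\bf Fourier transform} is $\widehat g(k)=\int e^{-2\pi ix\cdot k}g(x)\,dx$, and $p(D)$ is the multiplier with symbol $p(k)$. The {\bf spectrum} of a tempered distribution is the support of its Fourier transform. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\delta_\ell g(x)=g(x+\ell)-g(x)$ for the {\bf increment}. The {\bf H\"older exponent} of a continuous function $g$ at $x$ is
\[
\liminf_{\varrho\to0}\frac{\log\osc_{B(x,\varrho)}g}{\log\varrho},\qquad \osc_Ug:=\sup_Ug-\inf_Ug .
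\]
The symbol $\dim$ denotes Hausdorff dimension, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable. We set $q_c:=\sqrt{2d}/\gamma$ and $\tau:=\log(1/\kappa)>0$.

\section{A quadratic interaction in wavenumber space: heuristic}\label{sec-heuristic}

This section is informal and is not used in the proofs.

\subsection{The transport speed}

A quadratic term that commutes with translations couples the modes $k_1$, $k_2$ and $k_1+k_2$. A homogeneous field can only have third-order correlations on such triads. The flow $k\mapsto k+ct\,k/|k|$ of \eqref{eq:source} does not map triads to triads. It would therefore turn the correlations created by a quadratic term into inhomogeneous ones. The radial flows that preserve triads are the dilations, which leads to \eqref{eq:main}.

\subsection{Anomalous power-laws}

The product $(Pu)(Qu)$ contains no low wavenumbers, so $Pu$ is Gaussian. If we replace $Q$ by the identity, \eqref{eq:main} can be integrated along characteristics:
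\[
u(t,x)\approx\int_0^te^{-Hs}e^{\gamma X_s(x)}f(t-s,e^sx)\,ds,\qquad X_s(x)=\int_0^s(Pu)(t-\sigma,e^\sigma x)\,d\sigma .
\]
The force injected $s$ units of time ago now lives at scale $e^{-s}$. Since $Pu$ has a finite memory, $X_s(x)$ behaves like a Brownian motion in $s$, and it is log-correlated in $x$. This suggests that $|\delta_\ell u|\approx|\ell|^He^{\gamma X_s}$ with $s=\log(1/|\ell|)$, which gives $\zeta$ and $\Dc$.

\subsection{What has to be justified}

\begin{enumerate}
\item {\it Backscatter.} Multiplication by $Pu$ also lowers wavenumbers. Modes can return to the region where $Q\ne1$, and the Gaussian field $Pu$ is unbounded. We show that such a return requires a number of interactions proportional to $\Lambda$ per unit of time (Lemma \ref{lem:dyson}).
\item {\it Cancellations.} The weight $e^{\gamma X_s}$ and the force are built from the same noise, so lower bounds are not automatic. We use a part of the force that $P$ never sees (Proposition \ref{prop:lower}).
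\item {\it Exceptional points.} The approximation only holds in the sense of moments, whereas the singularity spectrum concerns sets of measure zero (Section \ref{sec:spectrum}).
\end{enumerate}

\section{Multifractal fields: construction}\label{sec-construction}

\subsection{Well-posedness}

Let $A=-x\cdot\nabla+H$, so that $e^{-tA}g=e^{-Ht}g(e^t\,\cdot)$. The solution for $\gamma=0$ is
\[
v(t,x)=\int_0^t\int_{\R^d}e^{-H(t-s)}\varphi(e^{t-s}x-y)\,dW(s,y).
\]
A \emph{solution} of \eqref{eq:main} is a continuous function $u$ that grows at most polynomially in $x$, locally uniformly in $t$, and satisfies
\begin{equation}\label{eq:mild}
u(t)=v(t)+\gamma\int_0^te^{-(t-s)A}\big[(Pu)(Qu)\big](s)\,ds .
\end{equation}

\begin{prop}\label{prop:wp}
For every $\Lambda>2$, there is a.s.\ a unique solution. It is smooth in $x$ and satisfies $Pu=Pv$.
\end{prop}

\begin{proof}
{\bf Step 1.} The Gaussian field $v(t,e^{-t}x)$ is stationary in $x$. By Kolmogorov's criterion it is jointly continuous, together with its derivatives in $x$. By Fernique's theorem, their suprema over $[0,T]$ times a unit cube have Gaussian tails. The Borel--Cantelli lemma then gives, a.s.\ for all $T$ and $i$,
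\begin{equation}\label{eq:growth}
|\nabla^iv(t,x)|+|\nabla^iPv(t,x)|\le C\sqrt{\log(2+|x|)},\qquad t\le T,
\end{equation}
with a random constant $C$.

{\bf Step 2.} For any $g_1,g_2$ of polynomial growth, $(Pg_1)(Qg_2)$ has spectrum in $\{|k|\ge\Lambda-1\}$, and $e^{-tA}$ preserves this property. Hence \eqref{eq:mild} implies $Pu=Pv$. The same is true for the linear equation obtained from \eqref{eq:mild} by replacing $Pu$ with $Pv$. The two equations are therefore equivalent.

{\bf Step 3.} We solve the linear equation by the method of Ovsyannikov. Let $E_a$ be the space with norm $\sup_x\langle x\rangle^{-a}\sum_{j\le i}|\nabla^jg|$. The operators $Q$ and $e^{-tA}$ are bounded on $E_a$, uniformly for $t\le T$ and bounded $a$. By \eqref{eq:growth}, multiplication by $Pv$ maps $E_a$ to $E_{a+\varepsilon}$ with norm at most $C\varepsilon^{-1/2}$. Taking $\varepsilon=1/j$, the $j$-th iterate of the integral operator maps $L^\infty_tE_a$ to $L^\infty_tE_{a+1}$ with norm at most $(CT\sqrt j)^j/j!$. This is summable, which gives existence and smoothness. The case $i=0$ gives uniqueness.
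\end{proof}

\subsection{Reversing time}

Fix $t>0$ and let $B$ be the white noise $dW$ run backwards from time $t$. The field $w^t(s,x):=e^{-Hs}u(t-s,e^sx)$ satisfies $w^t(0)=u(t)$, and \eqref{eq:mild} becomes
\begin{equation}\label{eq:w}
w^t(s)=V^t(s)+\gamma\int_s^t\xi^t_\sigma\,Q_\sigma w^t(\sigma)\,d\sigma,\qquad Q_\sigma:=1-\theta(e^{-\sigma}D/\Lambda),
\end{equation}
where
\[
V^t(s,x):=\int_s^t\int_{\R^d}e^{-H\sigma}\varphi(e^\sigma x-y)\,B(d\sigma,dy),\qquad \xi^t_s:=e^{Hs}p(e^{-s}D)V^t(s).
\]
Equation \eqref{eq:w} commutes with rigid motions, and the law of $V^t$ is invariant under them. Hence $u(t)$ is homogeneous and isotropic.

From now on $B$ is a white noise on $\R\times\R^d$, and $s$ may be negative. We write $V,\xi$ when $t=\infty$. A superscript $t$ means that $B$ is restricted to $\{\sigma\le t\}$. The noise at time $\sigma$ has spectrum in $\{|k|\ge\kappa e^\sigma\}$. Therefore \emph{$\xi_s$ only depends on the noise in the time interval $[s,s+\tau]$.}

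Let $X_{a,b}:=\int_a^b\xi_s\,ds$, an oriented integral. For $a\le b$,
\[
X_{a,b}(x)=\iint\chi_{a,b,\sigma}(e^\sigma x-y)B(d\sigma,dy),\quad
\widehat\chi_{a,b,\sigma}(k)=\widehat\varphi(k)\int_a^b\mathbf 1_{s\le\sigma}e^{-H(\sigma-s)}p(e^{\sigma-s}k)\,ds .
\]
Comparing with \eqref{eq:chi}, we see that
\begin{equation}\label{eq:kernel}
|\widehat\chi_{a,b,\sigma}|\le|\widehat\chi|,\qquad \chi_{a,b,\sigma}=\chi\ \text{ if }a+\tau\le\sigma\le b,\qquad \chi_{a,b,\sigma}=0\ \text{ if }\sigma\notin[a,b+\tau].
\end{equation}
Thus $X_{a,b}(x)$ has variance $b-a+O(1)$. For $b-a\ge\tau$ the variance is exactly $b-a+c_0$, for some constant $c_0$.

For $m\in\Z$, let $V_m$ be the part of $V$ that comes from $\sigma\in[m,m+1]$. Let $w_m$ solve
\begin{equation}\label{eq:wm}
w_m(s)=V_m(s)+\gamma\int_s^{m+1}\xi_\sigma Q_\sigma w_m(\sigma)\,d\sigma,\qquad s\le m+1,
\end{equation}
and set $w_m(s)=0$ for $s>m+1$. By linearity $w^t=\sum_mw^t_m$. Moreover $w^t_m=w_m$ when $m+1+\tau\le t$.

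We will often change the probability measure. A deterministic function $\eta$ on $\R\times\R^d$ is called \emph{$M$-admissible} if its norm in $L^2([l,l+1]\times\R^d)$ is at most $M$ for all $l\in\Z$. Under $\P^\eta$, the noise $B$ is a white noise plus $\eta\,d\sigma\,dy$. If $G$ is a Wiener integral with kernel $g$, the Cameron--Martin theorem gives
\begin{equation}\label{eq:CM}
\E^\eta[e^G\Phi]=\E^\eta[e^G]\;\E^{\eta+g}[\Phi].
\end{equation}
By \eqref{eq:kernel}, the kernel of $X_{a,b}(x)$ is $1$-admissible.

{\bf Convention.} We fix $r>d$ and $M$, and norms are taken under any $\P^\eta$ with $\eta$ $M$-admissible. Constants $C$ may depend on $d,H,\varphi,p,\theta,r,M$ and on an upper bound for $\gamma$, but \emph{not on $\Lambda$}. Constants $C_\Lambda$ may also depend on $\Lambda$. To prove Theorem \ref{thm:main} we only use moments of order $|q|\le2q_*$, where $q_*:=1+\max(2H/\gamma^2,q_c)$. So $r$ and $M$ can be chosen once and for all.

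For $i\le2$, $a\le b$ and all $r'\ge1$, Gaussianity gives
\begin{equation}\label{eq:gauss}
\begin{gathered}
\|\nabla^i\xi_s(x)\|_{r'}\le C\sqrt{r'}\,e^{is},\qquad \|\nabla^iV_m(s,x)\|_{r'}\le C\sqrt{r'}\,e^{(i-H)m},\\
\|\nabla^iX_{a,b}(x)\|_{r'}\le C\sqrt{r'}\,e^{ib}\quad(i\ge1),\qquad \|e^{\pm\gamma X_{a,b}(x)}\|_r\le e^{C(1+b-a)} .
\end{gathered}
\end{equation}
The estimates of the next subsection use only \eqref{eq:gauss} and the finite memory of $\xi$. They therefore hold with a superscript $t$ as well, uniformly in $t$.

\subsection{Control of the backscatter}

\begin{lem}\label{lem:dyson}
Let $s\le b\le m+1$, and assume that $Q_\sigma V_m(\sigma)=0$ for $b<\sigma\le m+1$. (This is no condition when $b=m+1$.) Then for $i\le2$,
\begin{align}
\|\nabla^iw_m(s,x)\|_r&\le Ce^{(i-H)m+C(b-s)},\label{eq:crude}\\
\|\nabla^i(1-Q_s)w_m(s,x)\|_r&\le Ce^{(i-H)m+C(b-s)}\exp\Big(-\frac\Lambda2\Big(m-s-\log\frac{2\Lambda}\kappa\Big)_+\Big).\label{eq:back}
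\end{align}
\end{lem}

\begin{proof}
Iterating \eqref{eq:wm} gives $w_m(s)=\sum_{j\ge0}T_j$, where $T_0=V_m(s)$ and
\begin{equation}\label{eq:Tj}
T_j=\gamma^j\int_{s<\sigma_1<\dots<\sigma_j<b}\xi_{\sigma_1}Q_{\sigma_1}\cdots\xi_{\sigma_j}Q_{\sigma_j}V_m(\sigma_j)\,d\sigma_1\cdots d\sigma_j .
\end{equation}

{\bf Step 1.} We claim that
\begin{equation}\label{eq:sumT}
\sum_{j\ge0}e^j\|\nabla^iT_j(x)\|_r\le Ce^{(i-H)m+C(b-s)} .
\end{equation}
Each $Q_\sigma$ is the convolution with a measure whose total variation is bounded independently of $\sigma$ and $\Lambda$. The integrand of \eqref{eq:Tj} is thus a superposition, of total mass at most $C^j$, of products
\[
\xi_{\sigma_1}(x_1)\cdots\xi_{\sigma_j}(x_j)\,V_m(\sigma_j,x_{j+1}).
\]
Let $j_l$ be the number of times $\sigma_1,\dots,\sigma_j$ that lie in $[l,l+1)$, and let $\Pi_l$ be the product of the corresponding factors $\xi$. By H\"older's inequality and \eqref{eq:gauss}, $\|\Pi_l\|_{r'}\le(C\sqrt{r'j_l})^{j_l}$.

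The variables $\Pi_l$ with $l$ in a given class modulo $R:=\lceil\tau\rceil+1$ are independent. We apply H\"older's inequality to the $R$ classes and to $V_m$, with $r'=(R+1)r$. The whole product then has $L^r$ norm at most $Ce^{-Hm}\prod_l(C\sqrt{j_l})^{j_l}$.

For given $(j_l)$, the ordered times fill a volume at most $\prod_l1/j_l!$. There are at most $b-s+2$ values of $l$. Derivatives produce $(j+1)^i\le2e^j$ terms of the same kind, each with an additional factor $Ce^{im}$. The left-hand side of \eqref{eq:sumT} is therefore at most
\[
Ce^{(i-H)m}\Big(\sum_{j\ge0}\frac{(C\sqrt j)^j}{j!}\Big)^{b-s+2}.
\]
This proves \eqref{eq:sumT}, and \eqref{eq:crude} follows.

{\bf Step 2.} The operator $Q_\sigma$ only keeps wavenumbers $|k|\ge\Lambda e^\sigma$. Multiplication by $\xi_\sigma$ then shifts them by at most $e^\sigma\le|k|/\Lambda$. Hence $T_j$ has spectrum in
\[
|k|\ge\kappa e^m(1-1/\Lambda)^j\ge\kappa e^{m-2j/\Lambda}.
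\]
The symbol of $1-Q_s$ is supported in $|k|\le2\Lambda e^s$. So $(1-Q_s)T_j=0$ unless $j\ge\frac\Lambda2(m-s-\log\frac{2\Lambda}\kappa)$. Now \eqref{eq:back} follows from \eqref{eq:sumT}.
\end{proof}

We can now show that the nonlinearity essentially multiplies $V_m$ by $e^{\gamma X_{s,m}}$. Set
\[
S_m(s,x):=\sup_{|x'-x|\le e^{-m}}\big(|w_m(s,x')|+e^{-m}|\nabla w_m(s,x')|\big).
\]

\begin{prop}\label{prop:upper}
If $\Lambda$ is large enough, then for all $s\le m+1$,
\[
\big\|e^{-\gamma X_{s,m}(x)}S_m(s,x)\big\|_r\le C_\Lambda e^{-Hm}.
\]
\end{prop}

\begin{proof}
For $s\le m$, the field $V_m(s)$ does not depend on $s$. Thus $-\pa_sw_m=\gamma\xi_sw_m-\gamma\xi_s(1-Q_s)w_m$, and for $s\le a\le m$,
\begin{equation}\label{eq:duhamel}
e^{-\gamma X_{s,a}}w_m(s)=w_m(a)-\gamma\int_s^aI_m(\sigma,a)\,d\sigma,\qquad I_m(\sigma,a):=e^{-\gamma X_{\sigma,a}}\,\xi_\sigma\,(1-Q_\sigma)w_m(\sigma).
\end{equation}
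We use H\"older's inequality, \eqref{eq:gauss}, and \eqref{eq:back} with $b=m+1$. For $i\le2$ and $\Lambda\ge2C+2$,
\begin{equation}\label{eq:Ibound}
\|\nabla^iI_m(\sigma,m)(x)\|_r\le C_\Lambda e^{(i-H)m}e^{(C-\Lambda/2)(m-\sigma)}\le C_\Lambda e^{(i-H)m}e^{-(m-\sigma)} .
\end{equation}
Together with \eqref{eq:crude}, this shows that $\rho:=e^{-\gamma X_{s,m}}w_m(s)$ satisfies $\|\nabla^i\rho(x)\|_r\le C_\Lambda e^{(i-H)m}$. For $m\le s\le m+1$, the same bound follows from \eqref{eq:crude} alone. Finally,
\[
e^{-\gamma X_{s,m}(x)}w_m(s,x')=e^{\gamma(X_{s,m}(x')-X_{s,m}(x))}\rho(x').
\]
For $|x'-x|\le e^{-m}$ the exponent is Gaussian with bounded mean and variance, and its derivatives are controlled by \eqref{eq:gauss}. We conclude with H\"older's inequality and the embedding $W^{2,r}\subset C^1$ on the ball $B(x,e^{-m})$.
\end{proof}

\subsection{Convergence as $t\to\infty$}\label{sec:conv}

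\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
Since $u(t)$ is a finite sum of fields $w^t_m(0)$, its moments are finite by \eqref{eq:crude}, which holds for any $r$. This completes the proof of (i).

By \eqref{eq:CM} and Proposition \ref{prop:upper}, for $m\ge0$ and $q>0$,
\begin{equation}\label{eq:block}
\E\,S_m(0,x)^q\le C_\Lambda e^{-qHm}\,\E e^{q\gamma X_{0,m}(x)}\le C_\Lambda e^{-m\zeta(q)} .
\end{equation}
The same bound holds for $S^t_m$. If $\zeta(q)>0$, the series
\[
w(s,x):=\sum_mw_m(s,x)
\]
thus converges in $L^q$ for $s=0$, and likewise for any $s$. We define $u_\infty:=w(0)$. Since $w^t_m=w_m$ for $m\le t-\tau-1$, we have $w^t(0,x)\to u_\infty(x)$ in $L^q$. This gives the convergence of finite-dimensional distributions, and the invariances pass to the limit.

Suppose now that $\gamma\sqrt{2d}<H$, so that $q_c>1$. We cover $U$ by $Ce^{dm}$ balls of radius $e^{-m}$ and use \eqref{eq:block} with $q=q_c$:
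\[
\big\|\,\|w_m(0)\|_{C^{0,\alpha}(U)}\big\|_{q_c}\le C_\Lambda e^{m(\alpha+d/q_c-\zeta(q_c)/q_c)}=C_\Lambda e^{-m(H-\gamma\sqrt{2d}-\alpha)} .
\]
The same holds for $w_m^t$. Summing over $m>t-\tau-1$ proves (ii).
\end{proof}

\section{Multifractal fields: small-scale statistics}\label{sec-statistics}

\subsection{The rescaled field}

For real $n\ge\max(\tau,\log4\Lambda)$, let
\[
X^n:=X_{-n,0}(0),\qquad Z_n:=e^{-\gamma X^n}w(-n,\cdot).
\]
Translating $B$ in time by $n$ in \eqref{eq:w} and letting $t\to\infty$, we get
\begin{equation}\label{eq:scaling}
\big(u_\infty(e^{-n}\,\cdot),\,X_{0,n}(0)\big)\overset{\rm law}{=}\big(e^{-Hn+\gamma X^n}Z_n,\,X^n\big).
\end{equation}
Let $\eta_n$ be the kernel of $X^n$, and let $\P_{n,\beta}:=\P^{\beta\eta_n}$. This measure has density $e^{\beta X^n-\beta^2(n+c_0)/2}$. If a functional $\Phi$ is positively homogeneous of degree $q\in\R$, then
\begin{equation}\label{eq:tilt}
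\E\,\Phi\big(u_\infty(e^{-n}\,\cdot)\big)=e^{\gamma^2q^2c_0/2}\,e^{-n\zeta(q)}\;\E_{n,\gamma q}\Phi(Z_n).
\end{equation}
It remains to show that $Z_n$ is of order one under these measures. Throughout, $|\beta|\le\gamma q_*$.

\begin{lem}\label{lem:rescaled}
Let $\bar S_m(x):=e^{-\gamma X^n}S_m(-n,x)$ and $0<q\le2q_*$. Then
\begin{align}
\E_{n,\beta}\,\bar S_m(x)^q&\le C_\Lambda e^{-m\zeta(q)}, && m\ge0,\ |x|\le1,\label{eq:fine}\\
\E_{n,\beta}\,\big(e^m\bar S_m(0)\big)^q&\le C_\Lambda e^{-q|m|(1-H+\gamma\beta-\gamma^2q/2)}, && m<0.\label{eq:coarse}
\end{align}
\end{lem}

\begin{proof}
Let $G=X_{-n,m}(x)-X^n$. By \eqref{eq:CM} and Proposition \ref{prop:upper},
\[
\E_{n,\beta}\bar S_m(x)^q\le C_\Lambda e^{-qHm}\,\E_{n,\beta}e^{q\gamma G}.
\]
If $m\ge0$, write $G=X_{0,m}(x)+(X_{-n,0}(x)-X_{-n,0}(0))$. The second term has bounded mean and variance by \eqref{eq:gauss}. The kernel of the first term meets those of the second term and of $X^n$ only for $\sigma\in[0,\tau]$. So $G$ has mean $O(1)$ and variance $m+O(1)$.

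If $m<0$ and $x=0$, then $G=-X_{m,0}(0)$. By \eqref{eq:kernel}, it has mean $-\beta|m|+O(1)$ and variance $|m|+O(1)$. Both bounds follow.
\end{proof}

When $\gamma\sqrt{2d}<H$, let $\Omega_n$ be the oscillation of $Z_n$ on the unit ball. Then
\[
\Omega_n\le2\sum_{m<0}e^m\bar S_m(0)+2\sum_{m\ge0}\sup_{|x|\le1}e^{-\gamma X^n}|w_m(-n,x)| .
\]
The second sum is bounded in $L^{q_c}$, by \eqref{eq:fine} and the covering used in Section \ref{sec:conv}. With \eqref{eq:coarse} we obtain
\begin{equation}\label{eq:oscup}
\E_{n,\beta}\,\Omega_n^q\le C_{\Lambda,q,\beta}\qquad\text{if }0<q\le q_c\ \text{ and }\ \gamma^2q/2<1-H+\gamma\beta .
\end{equation}

\subsection{Lower bounds}

Fix an integer $J>q_*+1$ and distinct points $y_1,\dots,y_J$ of the closed unit ball, with $y_1=0$ and $y_2=e_1$. Let $\Omega_n'$ be the oscillation of $Z_n$ on the countable set $\{e^{-m}y_i:m\ge0,\ i\le J\}$. It is defined for every $\gamma$, and $\Omega_n'\le\Omega_n$ when $\gamma\sqrt{2d}<H$.

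\begin{prop}\label{prop:lower}
If $\Lambda$ is large enough, then for $0<q\le q_*$,
\[
\E_{n,\beta}(\Omega_n')^{-q}\le C_\Lambda,\qquad \E_{n,\beta}|Z_n(e_1)-Z_n(0)|^q\ge C_\Lambda^{-1},\qquad \E_{n,\beta}|Z_n(0)|^q\ge C_\Lambda^{-1}.
\]
\end{prop}

\begin{proof}
All probabilities are taken under $\P_{n,\beta}$.

{\bf Step 1: a part of the force that $P$ does not see.} Choose a smooth radial function $0\le\psi\le\frac12$, compactly supported in some annulus $\{1<|k|<K\}$, with $\psi\widehat\varphi\not\equiv0$. Without changing its law, we may write $f$ as the sum of two independent forces. They are built from the kernels $\sqrt{1-\psi^2}\,\widehat\varphi$ and $\psi\widehat\varphi$, and from white noises $B^1$ and $B^2$.

Since $p\psi=0$, the field $\xi$ only depends on $B^1$, and $\P_{n,\beta}$ only shifts $B^1$. Let $\Gc$ be the $\sigma$-algebra generated by $B^1$. Let $V'_m$ be the part of $V_m$ that comes from $B^2$, and let $w_m'$ be the corresponding solution of \eqref{eq:wm}. Given $\Gc$, the $w'_m$ are independent centered Gaussian fields. Hence, given $\Gc$, the field $w(-n)$ is Gaussian, and its covariance dominates that of each $w_m'(-n)$.

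Fix $m\ge0$, assume that $\Lambda\ge eK$, and set
\[
x_i=e^{-m}y_i,\qquad a=m-\log(4\Lambda),\qquad b=m+1+\log(K/\Lambda).
\]
Then $-n\le a<b\le m$, and $b-a=1+\log4K$ does not depend on $\Lambda$. The spectrum of $V_m'$ lies in $\{e^m\le|k|\le Ke^{m+1}\}$, so $Q_\sigma V_m'(\sigma)=0$ for $\sigma>b$. Thus Lemma \ref{lem:dyson} applies to $w_m'$ with this $b$, and with $1$ in place of $\kappa$ in \eqref{eq:back}. Identity \eqref{eq:duhamel} holds for $w'_m$ too, and we denote its integrand by $I_m'$.

{\bf Step 2: freezing the coefficient on $[a,b]$.} The field $g_m:=e^{Hm}V'_m(m)$ has the law of $g_0(e^m\,\cdot)$. Define
\[
\widetilde g_m:=\exp\Big(\gamma\int_a^b\xi_\sigma(0)Q_\sigma\,d\sigma\Big)g_m .
\]
This is the series \eqref{eq:Tj} for $e^{Hm}w_m'(a)$, with each $\xi_\sigma$ replaced by the number $\xi_\sigma(0)$.

For $\sigma\in[a,b]$, the measure that defines $Q_\sigma$ has first absolute moment at most $Ce^{-m}$. Moreover \eqref{eq:gauss} gives $\|\xi_\sigma(x)-\xi_\sigma(0)\|_{r'}\le C\sqrt{r'}\,e^m|x|/\Lambda$. We replace the factors one at a time and use H\"older's inequality. This yields
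\begin{equation}\label{eq:freeze}
\|e^{Hm}w'_m(a,x_i)-\widetilde g_m(x_i)\|_2\le\frac C\Lambda\sum_{j\ge1}j(j+1)\frac{(C\sqrt j)^j}{j!}\le\frac C\Lambda .
\end{equation}

The field $g_0$ has a spectral density that is positive on an open set. So its covariance matrix at $y_1,\dots,y_J$ is at least $c_J^2\,\mathrm{Id}$, for some $c_J>0$. Let $L_m:=\int_a^b|\xi_\sigma(0)|\,d\sigma$. The Fourier multiplier that defines $\widetilde g_m$ is at least $e^{-\gamma L_m}$. Hence, given $\Gc$, the covariance matrix of $(\widetilde g_m(x_i))_i$ is at least $c_J^2e^{-2\gamma L_m}\mathrm{Id}$.

{\bf Step 3: good scales.} Define the $\Gc$-measurable errors
\begin{align*}
\epsilon_{m,0}&:=\Big(\sum_i\E\big[|e^{Hm}w'_m(a,x_i)-\widetilde g_m(x_i)|^2\,\big|\,\Gc\big]\Big)^{1/2},\\
\epsilon_{m,T}&:=\gamma e^{Hm}\int_{a-T}^{a-T+1}\Big(\sum_i\E\big[|I_m'(\sigma,a)(x_i)|^2\,\big|\,\Gc\big]\Big)^{1/2}d\sigma,\qquad T=1,2,\dots
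\end{align*}
For $T\ge0$, both $\epsilon_{m,T}$ and $L_m$ only depend on the noise in the time interval $\mathcal I_{m,T}:=[a-T,b+\tau]$. We have $\E L_m\le C$, and $\|\epsilon_{m,0}\|_2\le C/\Lambda$ by \eqref{eq:freeze}. For $T\ge1$, \eqref{eq:back} and \eqref{eq:gauss} give
\[
\|\epsilon_{m,T}\|_2\le Ce^{CT-\frac\Lambda2(T-1+\log2)}\le Ce^{(C-\Lambda/4)T}.
\]
Given $L>0$, let $\delta:=c_Je^{-\gamma L}$. We call $(m,T)$ \emph{bad} if $\epsilon_{m,T}>2^{-T}\delta/4$, or if $T=0$ and $L_m>L$. For any prescribed $N\ge2$, we can choose first $L$ and then $\Lambda$ so large that
\begin{equation}\label{eq:bad}
\P_{n,\beta}\big((m,T)\text{ is bad}\big)\le e^{-N|\mathcal I_{m,T}|}\qquad\text{for all }m,T\ge0 .
\end{equation}

We call $m$ \emph{good} if no $(m,T)$ is bad. Suppose that $m$ is good and that $\lambda\in\R^J$ is a unit vector. By \eqref{eq:duhamel} and Step 2, the variable
\[
\sum_i\lambda_i\,e^{Hm-\gamma X_{-n,a}(x_i)}w_m'(-n,x_i)
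\]
has conditional standard deviation at least $\delta-\sum_{T\ge0}2^{-T}\delta/4=\delta/2$. By Step 1, given $\Gc$, the Gaussian vector $(Z_n(x_i))_i$ therefore has covariance at least $s_m^2\,\mathrm{Id}$, where
\[
s_m:=\frac\delta2\,e^{-Hm}\min_i e^{\gamma(X_{-n,a}(x_i)-X^n)} .
\]
The variable $X_{-n,a}(x_i)-X^n$ is Gaussian, with mean and variance $O(m+\log\Lambda)$. Hence
\begin{equation}\label{eq:sm}
\|s_m^{-q}\|_2\le C_{\Lambda,\delta}\,e^{C_1m},
\end{equation}
where $C_1$ does not depend on $N$, $L$ or $\Lambda$.

{\bf Step 4: a good scale comes early.} Let $m_*$ be the first good $m\ge0$. If $m_*\ge j$, each $m<j$ has a bad interval $\mathcal I_{m,T(m)}$. These intervals cover a segment of length $j$. By Vitali's lemma, some of them are pairwise disjoint and have total length at least $j/3$. Disjoint intervals give independent events. Summing \eqref{eq:bad} over all possible subfamilies, we get
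\begin{equation}\label{eq:mstar}
\P_{n,\beta}(m_*\ge j)\le e^{-Nj/6}\prod_{m<j}\Big(1+\sum_{T\ge0}e^{-N|\mathcal I_{m,T}|/2}\Big)\le2^je^{-Nj/6}.
\end{equation}

{\bf Step 5: conclusion.} On $\{m_*=m\}$, the vector $(Z_n(x_i)-Z_n(x_1))_{2\le i\le J}$ is conditionally Gaussian with covariance at least $s_m^2\,\mathrm{Id}$. Since $q\le q_*<J-1$, it follows that $\E[(\Omega_n')^{-q}\,|\,\Gc]\le Cs_m^{-q}$, whatever the conditional mean. By \eqref{eq:sm}, \eqref{eq:mstar} and the Cauchy--Schwarz inequality,
\[
\E_{n,\beta}(\Omega'_n)^{-q}\le C_{\Lambda,\delta}\sum_{m\ge0}2^{m/2}e^{-Nm/12}e^{C_1m}.
\]
We fix $N=12(C_1+2)$, so that this sum is finite.

Finally, by \eqref{eq:mstar} and \eqref{eq:sm}, with probability at least $\frac12$ we have both $m_*=0$ and $s_0\ge C_\Lambda^{-1}$. On this event, $Z_n(0)$ and $Z_n(e_1)-Z_n(0)$ are conditionally Gaussian with variance at least $s_0^2$. This gives the other two bounds.
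\end{proof}

\subsection{Structure functions}\label{sec:SF}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Let $0<q<2H/\gamma^2$, $\beta=\gamma q$ and $|\ell|=e^{-n}$. By isotropy and \eqref{eq:tilt}, it suffices to show that $\E_{n,\beta}|Z_n(e_1)-Z_n(0)|^q$ has a finite limit as $n\to\infty$. This limit is then positive by Proposition \ref{prop:lower}.

We realize all the measures $\P_{n,\beta}$ on one probability space, by writing $B=B^0+\beta\eta_n\,d\sigma\,dy$ with $B^0$ a white noise. Let $z_{n,m}:=e^{-\gamma X^n}w_m(-n,\cdot)$. By Lemma \ref{lem:rescaled}, the $q$-th moment of $z_{n,m}(e_1)-z_{n,m}(0)$ is at most
\[
C_\Lambda e^{-m\zeta(q)}\quad(m\ge0),\qquad C_\Lambda e^{-q|m|(1-H+\gamma^2q/2)}\quad(m<0).
\]
These bounds decay geometrically and are uniform in $n$. It is thus enough to prove that $z_{n,m}(x)$ converges in $L^q$ for fixed $m$ and $|x|\le1$. By \eqref{eq:duhamel},
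\[
z_{n,m}(x)=\exp\Big(\gamma X_{0,m}(0)+\gamma\int_{-n}^m(\xi_\sigma(x)-\xi_\sigma(0))\,d\sigma\Big)\Big(w_m(m,x)-\gamma\int_{-n}^mI_m(\sigma,m)(x)\,d\sigma\Big).
\]
The kernel $\eta_n(\sigma,\cdot)$ does not depend on $n$ for $\sigma\ge\tau-n$, so neither do the two integrands. By \eqref{eq:gauss} and \eqref{eq:Ibound}, both are $O(e^\sigma)$ in $L^r$, uniformly in $n$. Hence $z_{n,m}(x)$ converges in probability. It is bounded in $L^{2q}$ by Lemma \ref{lem:rescaled}, so it converges in $L^q$. This proves \eqref{eq:powerlaw}.

If $2H/\gamma^2<q\le q_*$, then \eqref{eq:tilt} and Proposition \ref{prop:lower} give $\E|u_\infty(0)|^q\ge C_\Lambda^{-1}e^{-n\zeta(q)}$ for all large $n$. Since $\zeta(q)<0$, this moment is infinite, and so are the higher ones.
\end{proof}

\subsection{Singularity spectrum}\label{sec:spectrum}

For integers $n$, let
\[
Y_n(x):=\int_0^n\int_{\R^d}\chi(e^\sigma x-y)\,B(d\sigma,dy),\qquad \mathcal T_\beta:=\{x\,:\,Y_n(x)/n\to\beta\}.
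\]
Fields of this form appear in \cite{ARV}, and $\mathcal T_\beta$ is the set of their $\beta$-thick points. The next lemma is classical in the theory of multiplicative chaos \cite{Kahane}. We give a proof, by the truncated second moment method used in \cite{Ber}.

\begin{lem}\label{lem:thick}
Let $\beta^2<2d$. Almost surely, $\mathcal T_\beta$ carries a non-zero measure that vanishes on every set of dimension less than $d-\beta^2/2$.
\end{lem}

\begin{proof}
Consider the decreasing compact sets
\[
K_n:=\{x\in[0,1]^d\,:\,|Y_j(x)-\beta j|\le Lj^{2/3}\text{ for }1\le j\le n\}
\]
and the measures $\mu_n:=\mathbf 1_{K_n}e^{\beta Y_n-\beta^2n/2}dx$. Under the weight $e^{\beta Y_n(x)-\beta^2n/2}$, the sequence $(Y_j(x)-\beta j)_{j\le n}$ is a standard Gaussian random walk. Hence $\E\mu_n(\R^d)\ge\frac12$ for all $n$, if $L$ is large.

Given $x,x'$, let $j=\min(n,\lceil\log_+(1/|x-x'|)\rceil)$. On $K_n$ we bound $\beta Y_j(x)-\beta^2j/2$ by $\beta^2j/2+|\beta|Lj^{2/3}$. The increments $Y_n-Y_j$ are independent of $Y_j$. Their covariance at $x$ and $x'$ is bounded, because $\chi$ is a Schwartz function. So the product of the densities of $\mu_n$ at $x$ and $x'$ has expectation at most $Ce^{\beta^2j/2+|\beta|Lj^{2/3}}$. Consequently the energies $\mathcal E_\alpha(\mu_n):=\iint|x-x'|^{-\alpha}d\mu_nd\mu_n$ satisfy
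\[
\sup_n\E\,\mathcal E_\alpha(\mu_n)<\infty,\qquad 0\le\alpha<d-\beta^2/2 .
\]

Take $0=\alpha_1<\alpha_2<\cdots$ tending to $d-\beta^2/2$. Take weights $a_i>0$ such that $\mathcal E:=\sum_i a_i\mathcal E_{\alpha_i}$ satisfies $\E\,\mathcal E(\mu_n)\le1$ for all $n$. By the Paley--Zygmund and Markov inequalities, the events $\{\mu_n(\R^d)\ge\frac14,\ \mathcal E(\mu_n)\le C\}$ have probability bounded below, for a suitable $C$. With positive probability they occur infinitely often.

In that case, a weak limit along a subsequence is a non-zero measure on $\bigcap_nK_n\subset\mathcal T_\beta$ with finite energies $\mathcal E_{\alpha_i}$. Such a measure vanishes on sets of dimension less than $d-\beta^2/2$. The translations of $x$ act on $B$ in a mixing way. Therefore the same event occurs a.s.\ for some integer translate of $[0,1]^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
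Let $\Gamma_n$ be a cubic grid of mesh $e^{-n}/(2\sqrt d)$, and let $x_n\in\Gamma_n$ be a point nearest to $x$. Let $O_n(z)$ be the oscillation of $u_\infty$ on $B(z,e^{-n})$. Then $h(x)=\liminf_n-\frac1n\log O_n(x_n)$.

We use the following covering principle. Suppose that events indexed by $z\in\Gamma_n$ have probability at most $Ce^{-n(d-\Delta)}$. Then a.s.\ the set of $x$ for which the event at $x_n$ occurs infinitely often has dimension at most $\Delta$, and it is empty if $\Delta<0$.

{\bf Step 1: upper bound.} By \eqref{eq:tilt}, \eqref{eq:oscup} and Proposition \ref{prop:lower},
\[
\E\,O_n(z)^q\le C_{\Lambda,q}\,e^{-n\zeta(q)}\qquad\text{for }|q|\le q_c .
\]
If $h(x)\le h$, then $O_n(x_n)\ge e^{-n(h+\varepsilon)}$ infinitely often. If $h(x)\ge h$, then $O_n(x_n)\le e^{-n(h-\varepsilon)}$ infinitely often. We apply Markov's inequality with $q>0$ in the first case and $q<0$ in the second. In both cases $\Delta=d+qh-\zeta(q)+|q|\varepsilon$.

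The choice $q=(H-h)/\gamma^2$ gives $\dim\{h(x)=h\}\le\Dc(h)$ when $|h-H|\le\gamma\sqrt{2d}$. The choices $q=\pm q_c$ give $\Delta=2d-q_c|h-H|+q_c\varepsilon$. Hence no point has $|h(x)-H|>\gamma\sqrt{2d}$.

{\bf Step 2: lower bound.} Let $h<1$ with $|h-H|<\gamma\sqrt{2d}$, and let $\beta=(H-h)/\gamma$. Then $d-\beta^2/2=\Dc(h)$.

The fields $X_{0,n}-Y_n$ and $e^{-n}\nabla X_{0,n}$ are Gaussian, and their derivatives of order $i$ have standard deviation $O(e^{in})$. By the Sobolev embedding, their suprema on a ball of radius $e^{-n}$ have Gaussian tails, uniformly in $n$. A union bound shows that a.s.\ they are $O(\sqrt n)$ on bounded sets. Hence $X_{0,n}(x_n)/n\to\beta$ for all $x\in\mathcal T_\beta$.

For $\varepsilon>0$ and $z\in\Gamma_n$, consider the event
\begin{equation}\label{eq:exc}
|X_{0,n}(z)-\beta n|\le\varepsilon^2n\qquad\text{and}\qquad\big|\log O_n(z)+Hn-\gamma X_{0,n}(z)\big|>\varepsilon n .
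\end{equation}
Since $1-H+\gamma\beta=1-h>0$, \eqref{eq:oscup} and Proposition \ref{prop:lower} provide $q_1>0$ such that $\E_{n,\beta}\Omega_n^{\pm q_1}$ is bounded. By \eqref{eq:scaling}, the probability of \eqref{eq:exc} is at most
\[
Ce^{-n\beta^2/2+|\beta|\varepsilon^2n}\,\P_{n,\beta}(|\log\Omega_n|>\varepsilon n)\le C'e^{-n(\beta^2/2+q_1\varepsilon-|\beta|\varepsilon^2)} .
\]
For small $\varepsilon$, the set $\mathcal N_\varepsilon$ of points $x$ for which \eqref{eq:exc} holds at $x_n$ infinitely often thus has dimension less than $\Dc(h)$. It is negligible for the measure of Lemma \ref{lem:thick}.

Take a sequence $\varepsilon_i\to0$ of such small values. The set $\mathcal T_\beta\setminus\bigcup_i\mathcal N_{\varepsilon_i}$ has positive measure, hence dimension at least $\Dc(h)$. Each of its points satisfies $h(x)=H-\gamma\beta=h$.
\end{proof}

Let us finally justify Remark \ref{rk:sharp}. If $\gamma\sqrt{2d}>H$, choose $\beta\in(H/\gamma,\sqrt{2d})$. The lower bound on the oscillation in Step 2 only uses $\Omega_n'$, which involves countably many points. It applies to any version of $u_\infty$. It yields a point near which these oscillations are at least $e^{n(\gamma\beta-H-o(1))}$, and this tends to infinity.

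\section{Viscosity, skewness and the operator of degree 0}\label{sec-variants}

\subsection{Vanishing viscosity}

\begin{proof}[Proof of Proposition \ref{prop:visc}]
Viscosity inserts the operators
\[
G_{s,\sigma}=\exp\Big(\frac\nu2(e^{-2s}-e^{-2\sigma})\Delta\Big)
\]
between consecutive times in $V$, in \eqref{eq:w} and in \eqref{eq:Tj}. They are convolutions with probability measures, and they preserve spectra. So the proofs of Proposition \ref{prop:wp}, of \eqref{eq:gauss} and of Lemma \ref{lem:dyson} are unchanged, and the last two hold uniformly in $\nu$.

Let $(x_\sigma)_{\sigma\ge0}$ be the Gaussian process started at $x$ with transition operators $G_{s,\sigma}$, independent of $B$. Let $\widetilde\E$ denote the expectation over this process, and let $\widetilde X_{a,b}=\int_a^b\xi_\sigma(x_\sigma)\,d\sigma$. The Feynman--Kac formula replaces \eqref{eq:duhamel} by
\[
w_m(0,x)=\widetilde\E\Big[e^{\gamma\widetilde X_{0,m}}\Big(w_m(m,x_m)-\gamma\int_0^me^{-\gamma\widetilde X_{\sigma,m}}\big(\xi_\sigma(1-Q_\sigma)w_m(\sigma)\big)(x_\sigma)\,d\sigma\Big)\Big].
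\]
Fix the path. Since $p\ge0$, the kernel of $\widetilde X_{a,b}$ still satisfies the first and third properties in \eqref{eq:kernel}. So it is $1$-admissible, and $\widetilde X_{a,b}$ has variance at most $b-a+\tau$. As in \eqref{eq:Ibound}, the inner bracket has $L^r$ norm at most $C_\Lambda e^{-Hm}$ under every admissible shift.

By \eqref{eq:CM} and Minkowski's inequality, $\|w_m(0,x)\|_q\le C_\Lambda e^{-m\zeta(q)/q}$ for $q\ge1$. This is uniform in $\nu$, and it holds for $w^t_m$ uniformly in $t$. For fixed $m$, each term \eqref{eq:Tj} converges in $L^q$ as $\nu\to0$, and \eqref{eq:sumT} dominates their sum. Both limits can therefore be taken term by term in $\sum_mw^t_m(0,x)$.
\end{proof}

\subsection{The third-order structure function}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
The sign of $p$ was only used to obtain \eqref{eq:kernel}, which still holds because $p$ has constant phase on each half-line. In dimension one, isotropy is not needed in Section \ref{sec:SF}. We run the previous arguments with $q_0$ in place of $q_*$. The resulting threshold on $\Lambda$ is uniform for $\gamma\le1$ and $H\in[\frac13,\frac25]$.

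For small $\gamma$, we obtain the convergence of $u(t)$ and \eqref{eq:powerlaw} for $q\le q_0$. Moreover, for $\ell=e^{-n}$,
\[
\E(\delta_\ell u_\infty)^3=e^{9\gamma^2c_0/2}\ell^{\zeta(3)}F_n(\gamma),\qquad F_n(\gamma):=\E_{n,3\gamma}(Z_n(1)-Z_n(0))^3,
\]
and $F_n(\gamma)$ has a limit as $n\to\infty$. Since $\zeta(3)=1$ when $H=\frac13+\frac32\gamma^2$, it remains to show that this limit is negative. We fix $\Lambda$, and we treat $H$ and $\gamma$ as independent parameters.

{\bf Step 1: expansion in $\gamma$.} Define $F_n(\gamma)$ for complex $\gamma$ by substituting $B^0+3\gamma\eta_n\,d\sigma\,dy$ for $B$. The bounds \eqref{eq:gauss} remain valid, and so do Lemma \ref{lem:dyson} and Proposition \ref{prop:upper}, whose proofs only involve moduli.

In the proof of Lemma \ref{lem:rescaled}, we use the Cauchy--Schwarz inequality instead of \eqref{eq:CM}, together with $\|e^{\gamma G}\|_6\le Ce^{C|\gamma|^2|m|}$. The $m$-th term of the series for $Z_n(1)-Z_n(0)$ then has $L^3$ norm at most $C_\Lambda e^{-|m|(1/3-C|\gamma|^2)}$. Each term is a holomorphic function of $\gamma$ with values in $L^3$.

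Hence $F_n$ is holomorphic and bounded on a fixed disc, uniformly in $n$ and $H$. We have $F_n(0)=0$, because the field is centered Gaussian for $\gamma=0$. Therefore
\begin{equation}\label{eq:Fexp}
F_n(\gamma)=\gamma F_n'(0)+O(\gamma^2),
\end{equation}
uniformly in $n$ and $H$.

{\bf Step 2: the derivative.} By the same bounds, $u_\infty=u_0+\gamma u_1+O(\gamma^2)$ in $L^3$, where $u_0=V(0)$ and $u_1=\int_0^\infty\xi_\sigma Q_\sigma V(\sigma)\,d\sigma$. Thus $F_n'(0)=3\ell^{-3H}\E[(\delta_\ell u_0)^2\delta_\ell u_1]$. Let $S$ be as in \eqref{eq:S}, and let $\widetilde S(k)=(1-\theta(k/\Lambda))S(k)$. Then $\E u_1=0$, and
\begin{align*}
\E[\xi_\sigma(x)u_0(y)]&=e^{-H\sigma}\int p(k)S(k)e^{2\pi ie^\sigma k(x-y)}dk,\\
\E[Q_\sigma V(\sigma,x)u_0(y)]&=e^{-2H\sigma}\int\widetilde S(k)e^{2\pi ie^\sigma k(x-y)}dk .
\end{align*}
We apply Wick's formula and set $\lambda=2\pi e^\sigma\ell$. The three increments produce the factor
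\[
(e^{i\lambda(k_1+k_2)}-1)(e^{-i\lambda k_1}-1)(e^{-i\lambda k_2}-1),
\]
whose even part in $k_2$ is $-2i\sin(\lambda k_1)(1-\cos\lambda k_2)$. We obtain
\[
\lim_{n\to\infty}F_n'(0)=-12(2\pi)^{3H}\iint k_1p_1(k_1)S(k_1)\widetilde S(k_2)\,\mathcal J_H(k_1,k_2)\,dk_1dk_2,
\]
where
\[
\mathcal J_H(k_1,k_2):=\int_0^\infty\frac{\sin(\lambda k_1)(1-\cos\lambda k_2)}{\lambda^{1+3H}}\,d\lambda .
\]
On the support of the integrand, the last integral converges absolutely and is $O(|k_2|^{1/2})$, while $\widetilde S(k_2)=O(|k_2|^{-5/3})$. This justifies the limit and shows that it is continuous in $H$.

If $\sum_jc_jk_j=0$ with $k_j>0$, then $\int_0^\infty\lambda^{-2}\sum_jc_j\sin(k_j\lambda)\,d\lambda=-\sum_jc_jk_j\log k_j$. For $0<2k_1\le k_2$ this gives
\[
\mathcal J_{1/3}(k_1,k_2)=\frac12\int_{k_2-k_1}^{k_2+k_1}\Big(1+\log\frac y{k_1}\Big)dy>0 .
\]
The function $k_1\mathcal J_{1/3}$ is even in each variable. So $\lim_nF_n'(0)$ is negative at $H=\frac13$, and remains below a negative constant for $H$ near $\frac13$. We conclude with \eqref{eq:Fexp}.
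\end{proof}

\subsection{The operator of degree 0}\label{sec:deg0}

We now choose the unit of length so that $\widehat\varphi$ is supported in $\{\kappa\le|k|\le1\}$, and we denote by $v$ the solution of \eqref{eq:source} with zero initial datum. By \cite[Section 4]{ABCGG}, $v(t)$ is a homogeneous centered Gaussian field. Its spectral density $S_t$ is given by \eqref{eq:sourcespec}, with the lower limit $0$ replaced by $(|k|-ct)_+$. In particular $S_t\le S_\infty$, with equality for $|k|\le ct$, and $S_t=0$ for $|k|\ge1+ct$. For $|k|\ge1$, $S_\infty$ is a multiple of $|k|^{-2H-d}$. Let $v_\infty$ be the Gaussian field with spectral density $S_\infty$.

Our nonlinearity reads some frequency bands and writes into others, so that it can be inverted explicitly. This idea is borrowed from the coupling layers of \cite{DKB}.

Let $p_1,p_2,p_3\ge0$ be smooth, radial and non-zero, with compact supports in the annuli $1<|k|<1.1$, $1.2<|k|<1.3$ and $2.3<|k|<2.7$ respectively. We require that $p_3=1$ for $2.4\le|k|\le2.6$, and that $p_1(D)v_\infty$ has variance $1$. Let $\varrho\ge0$ be a radial Schwartz function of integral $1$ with spectrum in $\{|k|\le0.01\}$, and let $\varrho_n=e^{nd}\varrho(e^n\cdot)$. For $n\ge0$, set
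\[
X_n(u)=\sum_{j=0}^ne^{jH}p_1(e^{-j}D)u,\qquad M_n(u)=\varrho_n*e^{\gamma X_n(u)},
\]
\[
\omega_n(u)=p_3(e^{-n}D)\big[(e^{nH}p_2(e^{-n}D)u)^2\big],\qquad R_n(u)=\gamma e^{-nH}M_n(u)\,\omega_n(u).
\]
With $R=\sum_{n\ge0}R_n$, and $R'$ its differential, we define
\begin{equation}\label{eq:N}
N_\gamma(u):=\Ac R(u)-R'(u)[\Ac u].
\end{equation}

We look for continuous solutions of the time-integrated equation with the following properties, locally uniformly in $t$. The field $u(t)$ grows at most polynomially, its spectrum lies in a compact subset of $\{|k|\ge\kappa\}$, and $X_n(u)=O(\log(2+|x|))$ for each $n$. For such fields, the sum that defines $R$ is finite and \eqref{eq:N} makes sense pointwise.

\begin{proof}[Proof of Theorem \ref{thm:deg0}]
{\bf Step 1: the solution.} The map $R$ only depends on the filtered fields $p_i(e^{-n}D)u$ for $i=1,2$. The fields $R(u)$ and $R'(u)[\,\cdot\,]$ have spectrum in $\bigcup_n\{2.29\le e^{-n}|k|\le2.71\}$, and $\Ac$ does not enlarge spectra. So these filters annihilate $R(u)$, $N_\gamma(u)$ and $f$.

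For any solution $u$, we deduce that $\pa_tR(u)=-R'(u)[\Ac u]$. Hence $u-R(u)$ solves \eqref{eq:source}, and it equals $v$ by the method of characteristics. It follows that $R(u)=R(v)$, that is,
\[
u=v+R(v).
\]
The same computation shows that $v+R(v)$ is a solution, once we know that it belongs to our class. The explicit kernel of $v$ in \cite[Section 4]{ABCGG} gives, for $t,t'\le T$ and $|x-x'|\le1$,
\[
\E|v(t,x)-v(t',x')|^2\le C\langle x\rangle^2\big(|t-t'|+|x-x'|^2\big).
\]
Since the variance of $v$ is bounded, Dudley's bound and Gaussian concentration give $v=O(\sqrt{\log(2+|x|)})$ on $[0,T]$. This suffices.

{\bf Step 2: upper bounds and convergence.} We evaluate everything at $v_\infty$. Then $X_n$ is a sum of $n+1$ independent fields of variance $1$, the $j$-th of which varies on scale $e^{-j}$. The fields $\omega_n$ are independent of all the $X_j$, and $\omega_n$ has the law of $\omega_0(e^n\cdot)$.

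Tilt the measure by $e^{q\gamma X_n(0)}$. The Gaussian variable $X_n(x)-X_n(0)$ then has mean and variance $O(\log(2+e^n|x|))$. Since $\varrho$ decays rapidly, the variables
\[
e^{-\gamma X_n(0)}\big(M_n(x)+e^{-n}|\nabla M_n(x)|\big),\qquad |x|\le e^{-n},
\]
have bounded moments of all orders. By Jensen's inequality, so does $e^{\gamma X_n(0)}/M_n(0)$. Therefore
\[
\E|R_n(0)|^q\lesssim e^{-n\zeta(q)},\qquad \E|\delta_\ell R_n|^q\lesssim e^{-n\zeta(q)}\min(1,e^n|\ell|)^q,\qquad \E M_n(0)^q\gtrsim e^{n\gamma^2q^2/2}.
\]
Set $u_\infty:=v_\infty+R(v_\infty)$, which is homogeneous and isotropic. We have $0<\zeta(q)<qH<q$ and $\E|\delta_\ell v_\infty|^q\lesssim|\ell|^{qH}$. Summing over $n$ gives $\E|\delta_\ell u_\infty|^q\lesssim|\ell|^{\zeta(q)}$.

Realize $v(t)$ and $v_\infty$ as $\sqrt{S_t}(D)$ and $\sqrt{S_\infty}(D)$ applied to one spatial white noise. Then $v(t,x)\to v_\infty(x)$ in $L^2$, and $R_n(v(t))=R_n(v_\infty)$ when $2e^n\le ct$. The bound on $\E|R_n(0)|^q$ also holds at $v(t)$, because $S_t\le S_\infty$. So in this coupling $u(t,x)\to u_\infty(x)$ in $L^q$.

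{\bf Step 3: lower bound.} Choose $n$ with $1\le e^n|\ell|<e$. We condition on the part of $v_\infty$ with wavenumbers outside the support of $p_2(e^{-n}\cdot)$. Then $\delta_\ell u_\infty(0)$ is a Gaussian polynomial of degree at most $2$, whose component in the second chaos is $\delta_\ell R_n(0)$.

The field $\omega_0$ has a non-zero spectral density. So its correlation coefficient is bounded away from $\pm1$ at distances between $1$ and $e$. Hence the conditional variance of $\delta_\ell u_\infty(0)$ is $\gtrsim e^{-2nH}M_n(0)^2$.

For every $q>0$, Gaussian polynomials $Y$ of degree at most $2$ satisfy $\|Y\|_2\le C_q\|Y\|_q$, see \cite[Chapters 5 and 6]{Janson}. We conclude that
\[
\E|\delta_\ell u_\infty|^q\gtrsim e^{-nqH}\,\E M_n(0)^q\gtrsim|\ell|^{\zeta(q)}.\qedhere
\]
\end{proof}

\end{document}
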